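# Minimax signal detection in ill-posed inverse problems: a proof by two inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ill-posed inverse problem with Gaussian white noise, the detectability of signals from an $l^2$-ellipsoid is governed by the value of an extreme problem on the sequence space. This is the general theorem of Ingster, Sapatinas and Suslina (2012). It gives the distinguishability conditions, the sharp Gaussian asymptotics and the optimality of weighted $\chi^2$ tests. We derive the whole theorem from two elementary nonasymptotic inequalities, one for all the lower bounds and one for all the upper bounds. The proof uses no $\chi^2$-distance, no remainder estimate for the likelihood ratio and no limit theorem under the alternative.

## 1. Introduction

Let an unknown function $f$ be observed through a known bounded linear operator $A$, in the Gaussian white noise model
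$$dY_\varepsilon(t)=Af(t)\,dt+\varepsilon\,dW(t),$$
where $\varepsilon>0$ is the noise level. Suppose that $A$ has a singular value decomposition with singular values $b_k>0$. Passing to its bases gives the Gaussian sequence model (GSM)
$$y_k=b_k\theta_k+\varepsilon\xi_k,\qquad k\in\mathbb N. \tag{1.1}$$
Here the $\theta_k$ are the coefficients of $f$, and the $\xi_k$ are independent standard Gaussian variables. The problem is ill-posed when $\sigma_k=1/b_k\to\infty$. Smoothness of $f$ is expressed by the constraint $\sum_k a_k^2\theta_k^2\le1$, where $0<a_k\to\infty$. One wishes to decide whether $f=0$.

Sharp asymptotics for detection over ellipsoids go back to Ermakov [5] and Ingster [6]; see also the monograph [9]. Bounds that are nonasymptotic and optimal up to constants were obtained in [1] and [11], and the two approaches are compared in [12]. Ingster, Sapatinas and Suslina [8] studied mildly, severely and extremely ill-posed problems. Their main result, on which their treatment of $l^2$-ellipsoids rests, is the general Theorem 4.1 of [8]. The same theorem is used for the Radon transform in [7]. Our aim is to give a short and self-contained proof of it.

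Section 2 fixes the minimax framework. Section 3 describes the argument and its relation to earlier proofs. The theorem is stated in Section 4 and proved in Section 5.

## 2. The minimax framework for detection in the GSM

Set $\eta_k=b_k\theta_k$, so that $y_k=\eta_k+\varepsilon\xi_k$. Given $r_\varepsilon>0$, we test $H_0:\eta=0$ against $H_1:\eta\in\Theta(r_\varepsilon)$, where
$$\Theta(r_\varepsilon)=\Big\{\eta\in l^2:\ \sum_k a_k^2\sigma_k^2\eta_k^2\le1,\quad \sum_k\sigma_k^2\eta_k^2\ge r_\varepsilon^2\Big\}. \tag{2.1}$$
The constraints are linear in the squares $\eta_k^2$. Hence this set has the following two properties.

- **(P1)** It is invariant under changes of sign of the coordinates.
- **(P2)** The set of sequences $\{\eta_k^2\}_{k\in\mathbb N}$ with $\eta\in\Theta(r_\varepsilon)$ is convex.

A test $\psi$ is a measurable function of $y$ with values in $[0,1]$. Its type I, maximal type II and total error probabilities are
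$$\alpha_\varepsilon(\psi)=E_{\varepsilon,0}\psi,\qquad \beta_\varepsilon(\psi)=\sup_{\eta\in\Theta(r_\varepsilon)}E_{\varepsilon,\eta}(1-\psi),\qquad \gamma_\varepsilon(\psi)=\alpha_\varepsilon(\psi)+\beta_\varepsilon(\psi).$$
For $\alpha\in(0,1)$, the minimax error probabilities are
$$\beta_\varepsilon(r_\varepsilon,\alpha)=\inf_{\psi:\,\alpha_\varepsilon(\psi)\le\alpha}\beta_\varepsilon(\psi),\qquad \gamma_\varepsilon(r_\varepsilon)=\inf_\psi\gamma_\varepsilon(\psi).$$
Constant tests show that $\beta_\varepsilon(r_\varepsilon,\alpha)\le1-\alpha$ and $\gamma_\varepsilon(r_\varepsilon)\le1$.

We write $\Phi$ for the standard Gaussian distribution function and set $H^{(\alpha)}=\Phi^{-1}(1-\alpha)$. Limits are taken as $\varepsilon\to0$. The relation $u_\varepsilon\asymp1$ means that $u_\varepsilon$ stays bounded away from $0$ and $\infty$.

## 3. Detection over ellipsoids: A short description of the argument

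Consider the extreme problem
$$u_\varepsilon^2=\frac1{2\varepsilon^4}\inf_{\eta\in\Theta(r_\varepsilon)}\sum_k\eta_k^4. \tag{3.1}$$
As in [8], we assume that $\Theta(r_\varepsilon)\neq\varnothing$, that $u_\varepsilon>0$, and that the infimum is attained at some $\tilde\eta$ (see Remark 4.1). Define
$$w_k=\frac{\tilde\eta_k^2}{\sqrt{2\sum_j\tilde\eta_j^4}},\qquad w_0=\sup_{k\in\mathbb N} w_k,$$
$$t_\varepsilon=\sum_kw_k\big((y_k/\varepsilon)^2-1\big),\qquad \psi_{\varepsilon,H}=\mathbf 1_{\{t_\varepsilon>H\}}. \tag{3.2}$$

The customary proof, outlined in Section 3 of [8] and based on the methods of [9], has four parts. They are listed in Table 1.

**Table 1.** The customary argument and the present one.

| Assertion | Customary tool | Here |
|---|---|---|
| Lower bounds for $u_\varepsilon=O(1)$ | $\chi^2$-distance to the mixture over random signs | Lemma 5.1 |
| Sharp lower bounds | Expansion of the log-likelihood ratio, with a remainder estimate | Lemma 5.1 |
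| Consistency for $u_\varepsilon\to\infty$ | Mean and variance of $t_\varepsilon$ under the alternative | Lemma 5.2 |
| Sharp upper bounds | Central limit theorem under the alternatives, uniformly, with distant alternatives treated separately | Lemma 5.2 |

Two observations reduce the four parts to two inequalities.

First, a type II error probability is the integral of a nonnegative function against a likelihood ratio. A pointwise *minorant* of that ratio is therefore enough. The inequality $\log\cosh z\ge z^2/2-z^4/12$ gives a minorant that is valid for all weights and is asymptotically exact when $w_0\to0$.

Second, under any alternative, $t_\varepsilon$ equals its null version plus a drift $h(1+\zeta)$. Here $h\ge u_\varepsilon$, and the *relative* error $\zeta$ has variance at most $4w_0/u_\varepsilon$. This bound does not depend on the alternative. It tends to zero both in the sharp regime and when $u_\varepsilon\to\infty$.

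The ingredients are classical.

- The random sign prior, the quartic Taylor polynomial of $\log\cosh$ and the convexity argument for $h\ge u_\varepsilon$ belong to Ingster's method [6, 9].
- The variance bound for the linear part of $t_\varepsilon$ is standard; see, for example, [2].
- Discarding the linear part of a quadratic statistic is also familiar; see [4] for regression.
- Inequality (5.7) below is the Lagrangian form of the Neyman–Pearson lemma.

What we add is the one-sided, nonasymptotic use of these ingredients. Another known route to the sharp lower bound uses a Gaussian prior [5, 10]. That route also requires a proof that the prior concentrates near the set under the alternative.

Table 1 refers to the outline in [8] and to the usual form of the method (see also [3, 12]). It is not a line-by-line comparison with the supplement to [8].

## 4. Detection over ellipsoids: Rate and sharp asymptotics

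**Theorem 4.1** (Theorem 4.1 of [8]). *Let $u_\varepsilon$, $w_0$ and $\psi_{\varepsilon,H}$ be given by (3.1) and (3.2), and let $\alpha\in(0,1)$.*

*(1)(a) If $u_\varepsilon\to0$, then $\beta_\varepsilon(r_\varepsilon,\alpha)\to1-\alpha$ and $\gamma_\varepsilon(r_\varepsilon)\to1$. If $u_\varepsilon=O(1)$, then $\liminf\beta_\varepsilon(r_\varepsilon,\alpha)>0$ and $\liminf\gamma_\varepsilon(r_\varepsilon)>0$.*

*(1)(b) If $u_\varepsilon\asymp1$ and $w_0=o(1)$, then*
$$\beta_\varepsilon(r_\varepsilon,\alpha)=\Phi(H^{(\alpha)}-u_\varepsilon)+o(1),\qquad \gamma_\varepsilon(r_\varepsilon)=2\Phi(-u_\varepsilon/2)+o(1).$$
*Moreover, the tests with thresholds $H^{(\alpha)}$ and $u_\varepsilon/2$ are asymptotically minimax:*
$$\alpha_\varepsilon(\psi_{\varepsilon,H^{(\alpha)}})=\alpha+o(1),\qquad \beta_\varepsilon(\psi_{\varepsilon,H^{(\alpha)}})=\beta_\varepsilon(r_\varepsilon,\alpha)+o(1),$$
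$$\gamma_\varepsilon(\psi_{\varepsilon,u_\varepsilon/2})=\gamma_\varepsilon(r_\varepsilon)+o(1).$$

*(2) If $u_\varepsilon\to\infty$ and $H_\varepsilon\sim cu_\varepsilon$ for some $c\in(0,1)$, then $\gamma_\varepsilon(\psi_{\varepsilon,H_\varepsilon})\to0$.*

The proof is given in Section 5.

**Remark 4.1.** When $\Theta(r_\varepsilon)\ne\varnothing$, the other two assumptions made after (3.1) hold automatically. In the coordinates $\theta$, the set (2.1) is a compact subset of $l^2\setminus\{0\}$. The function $\sum_kb_k^4\theta_k^4$ is continuous and positive on it.

**Remark 4.2.** The proof uses only (P1), (P2) and the existence of a nonzero extreme sequence. It therefore also covers the double-index version of the theorem in [7].

**Remark 4.3.** The applications in Sections 4.2–4.6 of [8] combine Theorem 4.1 with evaluations of $u_\varepsilon$ for particular $a_k$ and $\sigma_k$. We do not revisit those evaluations, nor the separate results of [8] on $l^q$-ellipsoids with $q<2$ and on adaptation.

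## 5. Proofs

We drop the index $\varepsilon$ from $u$, $t$, $\psi_H$, $\alpha(\psi)$, $\beta(\psi)$ and $\gamma(\psi)$. The symbols $P$ and $E$ refer to the noise $\xi$. Put $v=\tilde\eta/\varepsilon\in l^2$. By (3.1) and (3.2),
$$\sum_kv_k^4=2u^2,\qquad v_k^2=2uw_k,\qquad \sum_kw_k^2=\tfrac12 .$$
In particular, $w_0\le1$ and $\sum_kw_k<\infty$. So the series
$$T=\sum_kw_k(\xi_k^2-1),\qquad S=\frac13\sum_kw_k^2\xi_k^4$$
converge absolutely almost surely. Under $H_0$ we have $t=T$. Since $E\xi_k^4=3$ and $E\xi_k^8=105$,
$$ET=0,\qquad ET^2=1,\qquad ES=\tfrac12,\qquad \operatorname{Var}S=\tfrac{32}3\sum_kw_k^4\le\tfrac{16}3w_0^2. \tag{5.1}$$

We shall use the usual formula for the likelihood ratio of a Gaussian shift (the Cameron–Martin formula). For $m\in l^2$, the series $\sum_k(m_k\xi_k-m_k^2/2)$ converges almost surely, and its exponential is the density of the law of $m+\xi$ with respect to the law of $\xi$.

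### 5.1. The inequality for the lower bounds

**Lemma 5.1.** *Let $X=uT-u^2S$. For every test $\psi$, evaluated at $y=\varepsilon\xi$,*
$$\beta(\psi)\ge E\big[(1-\psi)e^{X}\big]. \tag{5.2}$$

*Proof.* By (P1), the $2^n$ sequences obtained by changing signs among the first $n$ coordinates of $\tilde\eta$ all lie in $\Theta(r_\varepsilon)$. Averaging their type II error probabilities gives $\beta(\psi)\ge E[(1-\psi)L_n]$, where
$$\log L_n=\sum_{k\le n}\big(\log\cosh(v_k\xi_k)-v_k^2/2\big)+\sum_{k>n}\big(v_k\xi_k-v_k^2/2\big).$$
The second sum tends to zero almost surely as $n\to\infty$.

We have $(\log\cosh z)''=1-\tanh^2z\ge1-z^2$. Integrating twice from $0$ gives $\log\cosh z\ge z^2/2-z^4/12$ for all real $z$. Since $v_k^2=2uw_k$, the $k$th term of the first sum is at least
$$uw_k(\xi_k^2-1)-\tfrac13u^2w_k^2\xi_k^4 .$$
Hence $\liminf_nL_n\ge e^X$ almost surely, and Fatou's lemma gives (5.2). ∎

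### 5.2. The inequality for the upper bounds

**Lemma 5.2.** *For every real $H$ and every $\delta\in(0,1)$, we have $\alpha(\psi_H)=P(T>H)$ and*
$$\beta(\psi_H)\le P\big(T\le H-(1-\delta)u\big)+\frac{4w_0}{\delta^2u}. \tag{5.3}$$

*Proof.* The first claim holds because $t=T$ under $H_0$.

Take $\eta\in\Theta(r_\varepsilon)$, and put $m=\eta/\varepsilon$ and $h=\sum_kw_km_k^2$. By (P2) and the extremality of $\tilde\eta$, the polynomial
$$s\mapsto\sum_k\big(v_k^2+s(m_k^2-v_k^2)\big)^2$$
attains its minimum over $[0,1]$ at $s=0$. Its derivative there is nonnegative, so $\sum_kv_k^2m_k^2\ge\sum_kv_k^4$. Dividing by $2u$ gives $h\ge u$.

Substituting $y/\varepsilon=m+\xi$ in (3.2), we get
$$t=T+h(1+\zeta),\qquad \zeta=\frac2h\sum_kw_km_k\xi_k,$$
and
$$E\zeta^2=\frac4{h^2}\sum_kw_k^2m_k^2\le\frac{4w_0}h\le\frac{4w_0}u .$$
If $\zeta\ge-\delta$, then $t\ge T+(1-\delta)u$. By Chebyshev's inequality, the opposite case has probability at most $4w_0/(\delta^2u)$. The resulting bound on $P(t\le H)$ does not depend on $\eta$, which proves (5.3). ∎

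### 5.3. Proof of Theorem 4.1

**Part (1)(a).** By (5.1), $E|X|\le B:=u+u^2/2$. Let $\alpha(\psi)\le\alpha$, and put $p=E(1-\psi)\ge1-\alpha$. Apply Jensen's inequality in (5.2), with the probability measure $(1-\psi)\,dP/p$. This gives
$$\beta(\psi)\ge p\,e^{-B/p}\ge(1-\alpha)\,e^{-B/(1-\alpha)}. \tag{5.4}$$
Similarly, every test satisfies
$$\gamma(\psi)\ge E\big[\psi+(1-\psi)e^X\big]\ge Ee^{-|X|}\ge e^{-B}. \tag{5.5}$$
Now $B\to0$ if $u\to0$, and $B=O(1)$ if $u=O(1)$. All the claims follow from (5.4), (5.5) and the bounds given by constant tests.

**Part (2).** Take $\delta=(1-c)/2$ in Lemma 5.2. Then $H_\varepsilon\to\infty$ and $H_\varepsilon-(1-\delta)u\sim-\delta u\to-\infty$, while $w_0/u\le1/u\to0$. Since $ET^2=1$, both error probabilities of $\psi_{H_\varepsilon}$ tend to zero.

**Part (1)(b).** It suffices to argue along sequences $\varepsilon\to0$ on which $u\to u_*\in(0,\infty)$. Since $w_0\to0$, for each fixed real $z$,
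$$\log Ee^{izT}=-\sum_k\Big(izw_k+\tfrac12\log(1-2izw_k)\Big)=-\frac{z^2}2+O\Big(\sum_kw_k^3\Big)=-\frac{z^2}2+O(w_0).$$
Thus $T$ converges in law to a standard Gaussian variable $Z$. By (5.1), $S\to1/2$ in probability. Hence $X$ converges in law to $u_*Z-u_*^2/2$.

*Upper bound.* Let $H_\varepsilon\to H\in\mathbb R$. In Lemma 5.2, let first $\varepsilon\to0$ and then $\delta\to0$. We obtain
$$\alpha(\psi_{H_\varepsilon})\to\Phi(-H),\qquad \limsup\beta(\psi_{H_\varepsilon})\le\Phi(H-u_*). \tag{5.6}$$

*Lower bound.* Fix $H\in\mathbb R$ and put $\lambda=\exp(u_*H-u_*^2/2)$. By Lemma 5.1, every test satisfies
$$\lambda\alpha(\psi)+\beta(\psi)\ge E\big[\lambda\psi+(1-\psi)e^X\big]\ge E\min(\lambda,e^X). \tag{5.7}$$
The function $x\mapsto\min(\lambda,e^x)$ is bounded and continuous. So the right-hand side, which does not depend on $\psi$, converges to
$$\lambda P(Z>H)+E\big[e^{u_*Z-u_*^2/2}\,\mathbf 1_{\{Z\le H\}}\big]=\lambda\Phi(-H)+\Phi(H-u_*). \tag{5.8}$$

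*Total error.* Take $H=u_*/2$, so that $\lambda=1$, and take $H_\varepsilon=u/2$. By (5.6)–(5.8), both $\gamma_\varepsilon(r_\varepsilon)$ and $\gamma(\psi_{u/2})$ converge to $2\Phi(-u_*/2)$.

*Fixed level.* Take $H=H^{(\alpha)}$, so that $\Phi(-H)=\alpha$. By (5.7) and (5.8), every family of tests of level at most $\alpha+o(1)$ has type II error probability at least $\Phi(H^{(\alpha)}-u_*)+o(1)$. By (5.6), the tests $\psi_{H^{(\alpha)}}$ have level $\alpha+o(1)$ and attain this bound.

It remains to attain the bound with level at most $\alpha$. For fixed $H>H^{(\alpha)}$, (5.6) shows that $\alpha(\psi_H)\le\alpha$ for small $\varepsilon$. Hence $\limsup\beta_\varepsilon(r_\varepsilon,\alpha)\le\Phi(H-u_*)$. Letting $H\downarrow H^{(\alpha)}$, we conclude that $\beta_\varepsilon(r_\varepsilon,\alpha)\to\Phi(H^{(\alpha)}-u_*)$. ∎
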